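\documentclass[a4paper,12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\ia}{\mathfrak a}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\disc}{\mathrm{d}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{R}_t}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\oo}{\mathcal O}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Steinitz classes for arbitrary finite groups over large number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
For a number field $k$ and a finite group $G$, let $\rt(k,G)$ be the set of Steinitz classes of the tame $G$-extensions of $k$. This set is expected to be a subgroup of the class group $\cl(k)$.

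We prove that for every finite group $G$ there is a number field $k_G$ such that $\rt(k,G)=\cl(k)^{\delta(G)}$ for all number fields $k\supseteq k_G$, where $\delta(G)$ is an explicit integer. For symmetric groups no condition on $k$ is needed, and for alternating groups only a mild one. We also determine $\rt(k,G)$ explicitly for all abelian groups over all number fields.

\section*{Introduction}
If $K/k$ is an extension of number fields of degree $n$, then $\oo_K$ is a projective $\oo_k$-module of rank $n$. The ideal class of its $n$-th exterior power is the \emph{Steinitz class} $\st(K/k)$. For a finite group $G$ one puts
\[\rt(k,G)=\{\st(K/k):\ K/k\text{ tame and Galois, }\gal(K/k)\cong G\}.\]
It is conjectured that this is always a subgroup of $\cl(k)$ (Conjecture 1.1 in \cite{CC}). Since a subgroup is not empty, the conjecture contains the inverse Galois problem.

For an abelian group $G$ with Sylow subgroups $G_l$, Cobbe \cite{Cobbe} proved that
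\begin{equation}\label{sylow}
\rt(k,G)=\prod_{l}\rt(k,G_l)^{[G:G_l]}.
\end{equation}
He also computed $\rt(k,G)$ up to one unknown term, the set of realizable classes of a cyclic $2$-group. We extend these results in two ways.

First we remove every hypothesis on the group, at the price of one on the field. For $G\neq1$ put $\delta(G)=|G|/\exp G$ if the elements $\tau$ with $\exp G/o(\tau)$ even form a subgroup of index $2$, and otherwise put
\[\delta(G)=\frac{|G|}{2\exp G}\,\gcd\{l-1:\ l\text{ a prime divisor of }|G|\}.\]
We will show that $\rt(k,G)\subseteq\cl(k)^{\delta(G)}$ for every $k$, and that
\begin{equation}\label{main}
\rt(k,G)=\cl(k)^{\delta(G)}
\end{equation}
whenever $k$ contains a certain number field depending only on $G$ (Theorem \ref{allgroups}). As a consequence \eqref{sylow} holds for all finite groups over large fields. We prove \eqref{main} over every number field for $S_n$, and for $G\times S_n$ if $G$ has a tame realization over that field and $n$ is large in terms of $G$. For $A_n$ we prove it unless one of three explicit quadratic extensions of $k$ is unramified. The conjecture for arbitrary pairs $(k,G)$ remains open, and so does this exceptional case for $A_n$.

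Secondly we compute Cobbe's unknown term for every number field (Theorem \ref{cyclic}), which completes the explicit description in the abelian case. Endo \cite{Endo} had computed it when the relevant cyclotomic extension is cyclic.

As far as we know, the published determinations of $\rt(k,G)$ all concern solvable groups. The group property is due to McCulloh \cite{McC} for abelian groups, and it follows from \cite{AM} for many solvable groups under conditions on $k$. For explicit results see \cite{BGS}, \cite{CC}, \cite{Cobbe0}, \cite{GS} and \cite{Long}, and for a general upper bound see \cite{CC} and \cite{McC2}. The work closest to ours in method is that of Vemulapalli \cite{Vem}. Adapting a construction of Kedlaya \cite{Ked}, she used a squarefree sieve to realize every ideal class by an extension of any given degree, not required to be Galois.

\section{Preliminary results}
Throughout, $G$ is a nontrivial finite group, $h$ is the class number of $k$, and $l$ is a prime number. Primes of $k$ are finite, and tameness imposes nothing at the infinite places. We write
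\[\iota(e)=(e-1)\frac{|G|}{e},\qquad \iota(\tau)=\iota(o(\tau))\quad(\tau\in G).\]
The sign of $\tau$ in the regular representation is $(-1)^{\iota(\tau)}$.

For an abelian extension $F/k$ let $W(k,F)=\norm_{F/k}\cl(F)$, and let $W(k,m)=W(k,k(\zeta_m))$. If $H$ is the Hilbert class field of $k$, then $W(k,F)$ is the kernel of the Artin map $\cl(k)\to\gal(F\cap H/k)$. Each of its classes contains infinitely many primes which split completely in $F$.

\begin{teo}\label{artin}
Let $D$ be the discriminant of a basis of $K/k$. Then $\disc(K/k)=D\ia^2$ for a fractional ideal $\ia$ in the class $\st(K/k)$. If $K/k$ is a $G$-extension which is tame at $\p$, with ramification index $e_\p$, then $v_\p(\disc(K/k))=\iota(e_\p)$.
\end{teo}

\begin{proof}
The first statement is due to Artin \cite{Artin}. The second is the usual formula for the tame different.
\end{proof}

\begin{defn}
Let $g(G)$ be the greatest common divisor of the $\iota(\tau)$, and let $\epsilon_G(\tau)\in\Z/2\Z$ be the class of $\iota(\tau)/g(G)$. We say that $G$ is of \emph{type I} if $\epsilon_G$ is a homomorphism, and of \emph{type II} otherwise. We put $\delta(G)=g(G)$ for type I and $\delta(G)=g(G)/2$ for type II.
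\end{defn}

The next lemma shows that this agrees with the Introduction. For groups of even order, the two types and the number $\delta(G)$ appear in Kulkarni's theorem on the genera of surfaces with a $G$-action \cite{Kul}. The transfer is used in that context in \cite{MS}.

\begin{lemma}\label{group}
\begin{enumerate}
\item[(a)] We have $g(G)=\frac{|G|}{\exp G}\gcd_{l\mid |G|}(l-1)$. This is also the greatest common divisor of the $\iota(q)$, for the prime powers $q$ dividing $\exp G$.
\item[(b)] If $G$ is of type II then $g(G)$ is even. Groups of odd order are of type II.
\item[(c)] If $|G|$ is even, then $\epsilon_G(\tau)=1$ exactly when $\exp G/o(\tau)$ is odd, and $G$ has the same type as its $2$-Sylow subgroup $G_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $l$ divides $|G|$, then $v_l(\iota(\tau))\geq v_l(|G|/\exp G)$, with equality for an $l$-element of maximal order. If not, then $v_l(\iota(\tau))=v_l(o(\tau)-1)$, and the minimum is attained at an element of prime order.

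(b) If $g(G)$ is odd, then $\epsilon_G$ is given by the sign of the regular representation. The second assertion holds because $\epsilon_G$ is not identically zero.

(c) Here $\iota(\tau)/g(G)=(o(\tau)-1)\exp G/o(\tau)$, which gives the first assertion. So $\epsilon_G$ restricts to $\epsilon_{G_2}$, and $\epsilon_G(\tau^m)=m\epsilon_G(\tau)$. The transfer of $\tau$ to $G_2^{\mathrm{ab}}$ is a product of conjugates of powers $\tau^{m_j}$, with $\sum m_j=[G:G_2]$ odd. Hence, if $\epsilon_{G_2}$ is a homomorphism, its composition with the transfer is $\epsilon_G$.
\end{proof}

\begin{prop}\label{upper}
For every number field $k$ we have $\rt(k,G)\subseteq\cl(k)^{\delta(G)}$.
\end{prop}

\begin{proof}
Let $K/k$ be a tame $G$-extension and write $g=g(G)$. If $G$ is of type II, all the $\iota(\tau)$ are even. So $D$ is a square and $\st(K/k)=\prod[\p]^{\iota(e_\p)/2}$.

If $G$ is of type I, let $k(\sqrt\alpha)$ be the fixed field of $\ker\epsilon_G$. Then $D\in\alpha^gk^{*2}$. Since $k(\sqrt\alpha)/k$ is tame, $v_\p(\alpha)$ is odd exactly when $\p$ ramifies in it, that is, when $\iota(e_\p)/g$ is odd. So all the exponents in $\st(K/k)=\prod[\p]^{(\iota(e_\p)-gv_\p(\alpha))/2}$ are multiples of $g$.
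\end{proof}

A \emph{$G$-cover} over $k$ is a smooth projective geometrically connected curve $X/k$, with a faithful action of $G$ over $k$ and an identification $X/G=\PP^1_k$. Let $P_1,\dots,P_r\in k[T]$ be the distinct minimal polynomials of its finite branch points. Let $\tau_i$ generate an inertia group above $P_i$ and put $e_i=o(\tau_i)$. The fibre $X_t$ above a point $t$ which is not a branch point is given by a $G$-Galois algebra. For $t\in k_\p$ its isomorphism class is locally constant in $t$, by Krasner's lemma.

\begin{teo}\label{beckmann}
The following hold for almost all $\p$ and all $t\in k_\p$ which are not branch points.
\begin{enumerate}
\item[(a)] If $t$ is integral and all the $P_i(t)$ are units, then $X_t$ is unramified.
\item[(b)] If $v_\p(P_i(t))=m>0$, then $X_t$ has ramification index $o(\tau_i^m)$.
\item[(c)] If $v_\p(t)<0$ and $\infty$ is not a branch point, then $X_t$ is unramified.
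\end{enumerate}
\end{teo}

\begin{proof}
For $t\in k$ this is Proposition 4.2 of \cite{Beck}, in the form given in \S2.2.3 of \cite{Leg}. The general case follows by density.
\end{proof}

We also need a standard squarefree sieve; compare \cite{Vem} for linear factors.

\begin{lemma}\label{sieve}
Let $P\in k[T]$ be a product of distinct monic irreducible polynomials of degree at most $2$. Let $S$ be a finite set of primes such that, for $\p\notin S$, the polynomial $P$ is $\p$-integral and separable modulo $\p$, and $\norm\p>\deg P$. For $\p\in S$ let $U_\p\subseteq k_\p$ be open and nonempty. Then there is $t\in k$ which lies in every $U_\p$, is integral outside $S$, and satisfies $v_\p(P(t))\leq1$ for all $\p\notin S$.
\end{lemma}

\begin{proof}
By strong approximation, the first two conditions hold on a coset $t_0+\mathfrak m$, for some ideal $\mathfrak m$ supported on $S$. Let $B_x$ be the set of its elements whose conjugates all have absolute value at most $x^{1/[k:\Q]}$. Then $|B_x|$ is asymptotic to a positive multiple of $x$.

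For $\p\notin S$ the condition $\p^2\mid P(t)$ defines at most $\deg P$ classes modulo $\p^2$. Fix $M$. As $x\to\infty$, the proportion of $B_x$ avoiding these classes for all $\norm\p\leq M$ has a limit, which is at least $\prod_{\p\notin S}(1-\deg P/\norm\p^2)>0$.

If $\p\notin S$ and $\p^2\mid P(t)\neq0$, then $\p^2$ divides the value of a single irreducible factor. This value has bounded denominator and norm $O(x^2)$, so $\norm\p=O(x)$. Two distinct elements of $B_x$ in the same class modulo $\p^2$ differ by at least $\norm\p^{2/[k:\Q]}$ in some embedding, so each class contains $O(1+x/\norm\p^2)$ of them. Hence the primes with $\norm\p>M$ exclude $O(x/\log x+x/M)$ elements. We conclude by taking first $M$ and then $x$ large.
\end{proof}

\section{Extensions with an arbitrary Galois group}
Let $X$ be a $G$-cover over $k$. Fix a $k[T]$-basis of the integral closure of $k[T]$ in $k(X)$. Its discriminant has the form
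\[D(T)=c_0\prod_{i}P_i(T)^{\iota(e_i)},\qquad c_0\in k^*.\]
If $t\in k_\p$ and $D(t)\neq0$, then $D(t)$ is the discriminant of a basis of the algebra of $X_t$. So
\[\lambda_\p(t)=\tfrac12\big(v_\p(\disc(X_t))-v_\p(D(t))\big)\]
is an integer, and it is locally constant in $t$. Let $\Lambda_\p$ be the set of its values at those $t$ for which $X_t$ is tame.

The set $\Lambda_\p$ is nonempty if $\p\nmid|G|$. It is also nonempty if $X(k_\p)\neq\emptyset$, for then $X(k_\p)$ is infinite and some $X_t$ splits completely.

\begin{lemma}\label{goodprimes}
For almost all $\p$ the set $\Lambda_\p$ contains:
\begin{enumerate}
\item[(a)] the number $0$;
\item[(b)] the numbers $\frac12(\iota(\tau_i^m)-m\iota(\tau_i))$, $m\geq1$, if $P_i$ has a root modulo $\p$;
\item[(c)] the number $\frac12\deg D$, if $\infty$ is not a branch point.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the three parts of Theorem \ref{beckmann}, the last one with $v_\p(t)=-1$.
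\end{proof}

The next proposition produces a whole coset of realizable classes. We will not need to know which coset it is, because Proposition \ref{upper} will leave only one possibility. In this way the bad primes of the cover never have to be examined.

\begin{prop}\label{coset}
Assume that every $P_i$ has degree at most $2$ and that every $\Lambda_\p$ is nonempty. Let $\Sigma$ be a finite set of primes with $X(k_\p)\neq\emptyset$ for $\p\in\Sigma$. Let $B\subseteq\cl(k)$ be generated by the classes $y$ which, for at least $h^2$ primes $\p\notin\Sigma$, can be written as
\[y=[\p]^{\lambda-\lambda'},\qquad\lambda,\lambda'\in\Lambda_\p.\]
Then some coset of $B$ consists of Steinitz classes of tame $G$-extensions of $k$ in which the primes of $\Sigma$ split completely.
\end{prop}

\begin{proof}
Choose $a_\p\in\Lambda_\p$ for every $\p$, almost all zero, and coming from a split fibre if $\p\in\Sigma$. We first show that $\prod[\p]^{a_\p}$ is realized.

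Let $S$ be a set as in Lemma \ref{sieve}, for $P=\prod P_i$. Enlarge it to contain $\Sigma$, the exceptional primes of Theorem \ref{beckmann}, the primes at which $|G|$ or $c_0$ is not a unit, and those with $a_\p\neq0$. For $\p\in S$ choose a nonempty open set $U_\p$ on which $\lambda_\p=a_\p$ and $X_t$ is tame, and split if $\p\in\Sigma$.

Let $\tau\in G$. For every large $\p$ there is a residue class of $t$ modulo $\p$ on which $D(t)$ is a unit and $X_t$ is unramified, with Frobenius conjugate to $\tau$. This is Weil's bound for the twist by $\tau$ of the reduction of $X$ (see \cite{Eke}). For each $\tau$ we add a new such prime to $S$, with this residue class as $U_\p$. On it $\lambda_\p=0=a_\p$.

Take $t$ as in Lemma \ref{sieve}. The Galois group of $X_t$ meets every conjugacy class of $G$, so it is $G$. Thus $X_t$ gives a tame $G$-extension $K/k$, split at $\Sigma$. Theorem \ref{beckmann} gives $\lambda_\p(t)=0$ for $\p\notin S$, so $\st(K/k)=\prod[\p]^{a_\p}$ by Theorem \ref{artin}.

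There are at most $h$ generators $y$, so we can assign $h$ of its primes to each of them, with no prime used twice. Start from $a_\p=\lambda'$ at these primes. Changing $a_\p$ to $\lambda$ at $j$ of the primes assigned to $y$ multiplies the Steinitz class by $y^j$.
\end{proof}

\begin{prop}\label{criterion}
Let $X$ be a $G$-cover over $k$ such that $X(k)\neq\emptyset$ and all the branch points are rational. Let $e_1,\dots,e_r$ be the ramification indices at all the branch points. Assume that $\lcm(e_1,\dots,e_r)=\exp G$ and, if $G$ is of type II, that $\sum\iota(e_i)/g(G)$ is odd. Then $\rt(k,G)=\cl(k)^{\delta(G)}$.
\end{prop}

\begin{proof}
After a change of coordinate, $\infty$ is not a branch point. Let $f$ be the greatest common divisor of the numbers in Lemma \ref{goodprimes}. Proposition \ref{coset} applies with $\Sigma=\emptyset$, and $B\supseteq\cl(k)^f$. By Proposition \ref{upper} it is enough to show that $f\mid\delta(G)$.

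For every $m\geq1$ we have
\[\iota(\tau_i^m)\equiv m\iota(\tau_i)\pmod{2f}.\]
Taking $m=e_i-1$ and $m=e_i$ gives $2\iota(\tau_i)\equiv e_i\iota(\tau_i)\equiv0\pmod{2f}$. So $f$ divides $\iota(\tau_i)$, and hence every $\iota(\tau_i^m)$. Each prime power dividing $\exp G$ is the order of some $\tau_i^m$, so $f\mid g(G)$ by Lemma \ref{group}(a). If $G$ is of type II, then $f$ also divides $\frac12\deg D$, which is an odd multiple of $g(G)/2$. Therefore $f\mid g(G)/2$.
\end{proof}

We can now prove our main result.

\begin{teo}\label{allgroups}
Let $G$ be any nontrivial finite group. There is a number field $k_G$, of degree at most $|G|^{3+\log_2|G|}$, such that
\[\rt(k,G)=\cl(k)^{\delta(G)}\]
for every number field $k\supseteq k_G$. In particular $\rt(k,G)$ is a group for all these fields.
\end{teo}

\begin{proof}
For each $l$ dividing $|G|$ take an $l$-element of maximal order, and complete it to a set of at most $v_l(|G|)$ generators of an $l$-Sylow subgroup. List all these elements and append the inverse of their product.

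Suppose that $G$ is of type II and that the sum of $\epsilon_G$ over the list is $0$. Then we also append $x,y,(xy)^{-1}$, where $\epsilon_G(x)+\epsilon_G(y)\neq\epsilon_G(xy)$.

Deleting trivial entries, we obtain generators $\tau_1,\dots,\tau_r$ with product $1$ and with $r\leq4+\log_2|G|$. Their orders satisfy both numerical conditions of Proposition \ref{criterion}.

Let $U=\PP^1\setminus\{1,\dots,r\}$ and $\Pi=\pi_1(U_{\overline\Q},0)$. Riemann's existence theorem gives a surjection $\varphi:\Pi\to G$ which sends the standard generators to the $\tau_i$. The rational base point gives a decomposition $\pi_1(U_\Q,0)=\Pi\rtimes\gal(\overline\Q/\Q)$. So the Galois group acts on the $|G|^{r-1}$ continuous homomorphisms from $\Pi$ to $G$. Let $k_G$ be the fixed field of the stabilizer of $\varphi$.

If $k\supseteq k_G$, then $\varphi$ extends to a homomorphism on $\Pi\rtimes\gal(\overline\Q/k)$ which is trivial on the second factor. This defines a $G$-cover over $k$ whose fibre above $0$ consists of rational points, and Proposition \ref{criterion} applies.
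\end{proof}

The formula does need some condition on $k$, since $\rt(k,C(l))=W(k,l)^{(l-1)/2}$ for the cyclic group $C(l)$ of odd prime order \cite{Long}.

\begin{coroll}
Equality \eqref{sylow} holds for every finite group $G$, provided that $k$ contains $k_G$ and all the fields $k_{G_l}$.
\end{coroll}

\begin{proof}
We have to show that $\gcd_l\,\delta(G_l)[G:G_l]=\delta(G)$. The same identity for $g$ follows from Lemma \ref{group}(a). If $G$ is of type II, so are all the $G_l$, and we divide by $2$. If $G$ is of type I, so is $G_2$, and only the terms with $l$ odd are halved. They become $\frac{l-1}2|G|/\exp G_l$, which is still a multiple of $g(G)=|G|/\exp G$.
\end{proof}

\textbf{Example.} Let $q\geq4$ be a power of a prime $p$ and let $G=\mathrm{PSL}_2(q)$. Then $\delta(G)=q/p$ for odd $q$ and $\delta(G)=q/4$ for even $q$. We show that \eqref{main} holds whenever $k\supseteq\Q(\zeta_{p(q^2-1)})$.

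Let $A\in\mathrm{SL}_2(q)$ be diagonal of order $q-1$. We look for $C=(c_{ij})\in\mathrm{SL}_2(q)$ of trace $2$ such that $AC$ has the trace of a given element of order $q+1$. These conditions determine $c_{11}\neq1$, $c_{22}$ and $c_{12}c_{21}=-(c_{11}-1)^2$. So $C$ exists, and its conjugacy class determines $c_{12}$ up to squares. Hence $(A,C,(AC)^{-1})$ is determined up to conjugation by its three classes.

Its image in $G$ has the pairwise coprime orders $(q-1)/z$, $p$ and $(q+1)/z$, where $z=\gcd(2,q-1)$, and their product is $\exp G$. By Dickson's list of subgroups the triple generates $G$, and so it generates the perfect group $\mathrm{SL}_2(q)$. By rigidity (Chapter 8 of \cite{Serre}), the class of the corresponding cover branched at $0,1,\infty$ is fixed by $\gal(\overline\Q/k)$. Its quotient by the centre descends to a $G$-cover $X$ over $k$, because $G$ has trivial centre.

An element of order $(q+1)/z$ generates its own centralizer in $G$. So above the third branch point there is exactly one point with a given canonical inertia generator, and this point is rational. Exactly one of the three indices is even, so Proposition \ref{criterion} applies.

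\section{Symmetric and alternating extensions}
To work over an arbitrary number field we use covers with few kinds of inertia groups. The missing ramification indices are obtained by letting the cover degenerate at chosen primes. The use of polynomials with split derivative comes from \cite{Ked} and \cite{Vem}. The use of derivatives which are nearly squares, for alternating groups, goes back to Hilbert \cite{Hil}.

Fix $\omega\in\{0,1\}$ and positive integers $m=(m_1,\dots,m_r)$, with $r\geq2$ and $m_1=m_2=1$. Let $V_m$ be the linear space of the $b=(b_1,\dots,b_r)$ with $\omega\sum m_ib_i=0$. For $b\in V_m$ there is a unique Laurent polynomial $\psi_b$ without constant term such that
\[\psi_b'(Y)=Y^{-2\omega}\prod_{i=1}^r(1-b_iY)^{m_i}.\]
We only consider points with all $b_i\neq0$. Then $\psi_b$ is a rational function of degree $n=1-\omega+\sum m_i$, with a pole of order $n-\omega$ at $\infty$. Its finite critical values are the $t_i=\psi_b(1/b_i)$. We call $b$ \emph{general} if they are distinct.

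\begin{lemma}\label{local}
Let $F$ be a $p$-adic field. There is a general point $b\in V_m(F)$. If $m=(1,\dots,1)$, it can be chosen so that the $n-2$ simple zeros of $\psi_b-t_1$ lie in $F$. If $m=(1,1,2,\dots,2)$, it can be chosen so that they lie in a tame extension of $F$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $r=2$. If $\omega=0$ we take $b_1\neq b_2$; then $\psi_b$ is a cubic and the assertions are clear. If $\omega=1$, then $\psi_b=-Y^{-1}-b_1^2Y$ and $t_2=-t_1\neq0$.

For $r>2$ take a point $b'$ which works for $(m_1,\dots,m_{r-1})$, and put
\[b=(b'_1,\ b'_2-\omega m_r\eta,\ b'_3,\dots,b'_{r-1},\ \eta),\qquad\eta\in F^*.\]
Let $\kappa Y^{\mu-1}$ be the highest term of $\psi'_{b'}$. As $\eta\to0$ we have, coefficientwise,
\[\psi_b\to\psi_{b'},\qquad\eta^\mu\psi_b(Z/\eta)\to\kappa\int_0^ZY^{\mu-1}(1-Y)^{m_r}\,dY=\kappa Z^\mu Q(Z).\]
Since $Q(1)\neq0$, the value $t_r$ tends to infinity. The other critical values tend to those of $\psi_{b'}$. So $b$ is general for small $\eta$.

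By Hensel's lemma, each simple zero $y$ of $\psi_{b'}-t_1(b')$ gives a nearby zero of $\psi_b-t_1$ in $F(y)$. Likewise each simple root $z$ of $Q$ gives a zero in $F(z)$, asymptotic to $z/\eta$. If $Q$ is separable, this accounts for all $n-2$ simple zeros. If $m_r=1$, then $Q$ is linear. If $m=(1,1,2,\dots,2)$, then $\mu$ is odd and
\[Q=\frac1\mu-\frac{2Z}{\mu+1}+\frac{Z^2}{\mu+2}.\]
Its discriminant is $-\mu(\mu+2)$ up to a nonzero square. This number is $\equiv1\pmod4$, so $F(z)/F$ is tame.
\end{proof}

In particular the general points form a dense Zariski open subset of $V_m$.

\begin{lemma}\label{eisenstein}
Let $E$ be a number field, let $b\in V_m(E)$, not necessarily general, and let $t^*\in E$. For almost all primes $\p$ of $E$ and all $t\in E_\p$ with $v_\p(t-t^*)=1$, the splitting field of $\psi_b-t$ over $E_\p$ is tame. Its ramification index is the least common multiple of the multiplicities of the zeros of $\psi_b-t^*$. Further $v_\p(t-t_i)$ is $1$ if $t_i=t^*$ and $0$ otherwise.
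\end{lemma}

\begin{proof}
Let $y_j$ be these zeros, with multiplicities $n_j$. For almost all $\p$ they generate an unramified extension and are distinct modulo $\p$. Over this extension Hensel's lemma splits $Y^\omega(\psi_b-t)$, up to a unit, into factors congruent to the $(Y-y_j)^{n_j}$. Its value at $y_j$ has valuation $1$, so the $j$-th factor is an Eisenstein polynomial in $Y-y_j$. Excluding also the primes dividing $n!$, we get the first two assertions. The last one is clear.
\end{proof}

We will use these lemmas as follows. Fix $b\in V_m(k_\p)$ and $t\in k_\p\setminus\{t_1,\dots,t_r\}$. A small change of $b$ does not alter the splitting field of $\psi_b-t$, nor the valuations and square classes of the $t-t_i$. So, by weak approximation, one general point of $V_m(k)$ reproduces such data for finitely many $t$ at each of finitely many primes, with one local point $b$ chosen for each prime.

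\begin{teo}\label{symmetric}
Let $n\geq4$. For every number field $k$,
\[\rt(k,S_n)=\cl(k)^{n!/(2\,\lcm(1,\dots,n))}.\]
The extensions can be chosen completely split at any given finite set $\Sigma$ of primes.
\end{teo}

\begin{proof}
Take $\omega=0$ and $m=(1,\dots,1)$, with $r=n-1$. For general $b\in V_m(k)$ the geometric monodromy group of $\psi_b$ is transitive and generated by transpositions. So the splitting field of $\psi_b-T$ defines an $S_n$-cover $X$, with $D=c_0\prod(T-t_i)^{n!/2}$. We impose local conditions on $b$.

Enlarge $\Sigma$ to contain the primes dividing $n!$. At $\p\in\Sigma$ we approximate a point given by Lemma \ref{local}. For that point let $t=\psi_b(y)$, with $y\in k_\p$ close to $1/b_1$ and different from it. Then $n-1$ zeros of $\psi_b-t$ lie in $k_\p$, and so all of them do. This ensures that $X(k_\p)\neq\emptyset$.

For a prime power $q$ with $3\leq q\leq n$, consider the point $(1,\dots,1,2,\dots,2)$ with $q-1$ entries equal to $1$. The corresponding polynomial $\psi$ is strictly monotone on $[\frac12,1]$. So $\psi-\psi(1)$ has one zero of multiplicity $q$, and its other zeros are simple. We approximate this point at $h^2$ new large primes in each ideal class. Apply Lemma \ref{eisenstein} with $t^*=\psi(1)$ and with a noncritical $t^*$. At each of these primes we get two elements of $\Lambda_\p$ with difference
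\[\Delta_q=\frac{\iota(q)}2-(q-1)\frac{n!}4=-\frac{(q-1)(q-2)}{4q}\,n!.\]

Lemma \ref{goodprimes} gives the difference $n!/2$ at almost all primes. So the group $B$ of Proposition \ref{coset} contains $\cl(k)^f$, where $f$ is the greatest common divisor of $n!/2$ and the $\Delta_q$. If $l\leq n$ and $q$ is the largest power of $l$ not exceeding $n$, then $q\geq3$ and $v_l(\Delta_q)=v_l(n!/(2q))$. Hence $f$ divides $n!/(2\exp S_n)$, and Propositions \ref{coset} and \ref{upper} conclude the proof.
\end{proof}

It follows that, after multiplication by a symmetric group, the tame inverse Galois problem is the only obstacle to the conjecture.

\begin{coroll}
Let $n\geq4$ be such that $\exp G$ divides $\lcm(1,\dots,n)$. If a number field $k$ has a tame $G$-extension, then
\[\rt(k,G\times S_n)=\cl(k)^{|G|\,n!/(2\,\lcm(1,\dots,n))}.\]
\end{coroll}

\begin{proof}
Let $K/k$ be such an extension. Let $\Sigma$ contain its ramified primes and a prime with each Frobenius class. If $L/k$ is a tame $S_n$-extension split at $\Sigma$, then $K\cap L=k$ and $\oo_{KL}=\oo_K\otimes_{\oo_k}\oo_L$. Thus $\st(KL/k)=\st(K/k)^{n!}\st(L/k)^{|G|}$. By Theorem \ref{symmetric} we realize a coset of the group in the statement. By Proposition \ref{upper} this group contains $\rt(k,G\times S_n)$.
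\end{proof}

We turn to $A_n$, with $n\geq4$. Let $\omega=0$ if $n$ is odd and $\omega=1$ if $n$ is even, so that $\nu=n-\omega$ is odd. Let $\alpha$ be the largest power of $2$ with $\alpha\leq n-2$; this is the $2$-part of $\exp A_n$. Put $\beta=n-1+\omega-\alpha$, which is even and satisfies $2\leq\beta\leq\alpha$. Finally let
\[c=(-1)^{(\nu-1)/2}\nu,\qquad k_n=\Q\left(\sqrt c,\sqrt{(-1)^n\alpha\beta\nu}\right).\]

\begin{teo}\label{alternating}
Assume that no quadratic extension of $k$ inside $kk_n$ is unramified at all places. Then
\[\rt(k,A_n)=\cl(k)^{|A_n|/(2\exp A_n)}.\]
\end{teo}

\begin{proof}
Let $G=A_n$ and $m=(1,1,2,\dots,2)$, with sum $\alpha+\beta$.

\emph{The covers.} Let $b\in V_m(k)$ be general. The geometric monodromy group of $\psi_b$ is transitive and generated by two transpositions and some $3$-cycles. None of these can move a block of size at least $2$. So the group is primitive, and hence it is $S_n$.

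Up to squares, the discriminant of $Y^\omega(\psi_b-T)$ is a constant times $(T-t_1)(T-t_2)$. Over $k((1/T))$ the only nontrivial factor of the algebra of this polynomial is a radical extension of degree $\nu$, so the constant is $c$. The splitting field is therefore an $A_n$-cover of the line with coordinate $u$, where $u^2=c(T-t_1)/(T-t_2)$.

Its branch points are the two points above each $t_i$ with $i\geq3$, of index $3$, and the two points above $T=\infty$, of index $\nu$. The corresponding quadratic polynomials in $u$ are constant multiples of $(T-t_i)/(T-t_2)$ and of $1/(T-t_2)$.

Call a noncritical $t\in k_\p$ \emph{admissible} if $c(t-t_1)(t-t_2)$ is a square. Such a $t$ lifts to some $u\in k_\p$. If the splitting field of $\psi_b-t$ is tame of index $e$, then, up to a constant independent of $t$,
\begin{equation}\label{lambda}
\lambda_\p(u)=\frac{\iota(e)}2-\frac{|G|}3\sum_{i\geq3}v_\p(t-t_i)+\left((r-2)\frac{|G|}3+\frac{\iota(\nu)}2\right)v_\p(t-t_2).
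\end{equation}
We now impose local conditions on $b$, in order to apply Proposition \ref{coset} with $\Sigma=\emptyset$.

\emph{Tameness.} At a prime dividing $n!$ we approximate a point given by Lemma \ref{local}. For that point choose an admissible $t$ close to $t_1$. Wild inertia fixes $n-2$ zeros of $\psi_b-t$ and lies in $A_n$, so it is trivial. Thus $\Lambda_\p\neq\emptyset$.

\emph{Odd orders.} Every class in $\cl(k)^2$ contains infinitely many primes which split in a given multiquadratic extension. So Lemma \ref{goodprimes}(b), applied to $\tau_i^2$, shows that $B$ contains $\cl(k)^{\iota(3)}$ and $\cl(k)^{\iota(\nu)}$.

Let $q$ be an odd prime power with $3<q<\nu$. Take a general rational point for the tuple $(1,1,q-1,2,\dots,2)$ with sum $\alpha+\beta$. Repeating its third coordinate $(q-1)/2$ times gives a point of $V_m(\Q)$. We use Lemma \ref{eisenstein} for this point, with $t^*=t_3$ and with a noncritical $t^*\in\Q$. The resulting values of $t$ are admissible at all large primes at which the two numbers $c(t^*-t_1)(t^*-t_2)$ are squares. We approximate the point at $h^2$ new such primes in each class of $\cl(k)^2$. By \eqref{lambda}, $B\supseteq\cl(k)^{2\Delta_q}$, where
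\[\Delta_q=\frac{q-1}2\,|G|\left(\frac1q-\frac13\right).\]

\emph{Even order.} Let $\sigma=1-2\omega$, so that $\nu=\alpha+\beta+\sigma$, and consider $\phi=Y^\alpha(Y-1)^\beta(Y-z)^\sigma$. The numerator of $\phi'/\phi$ is
\[\nu Y^2-((\alpha+\beta)z+\alpha+\sigma)Y+\alpha z.\]
It has a double root $y_0$ when
\[(\alpha+\beta)^2z^2+2(\beta\sigma-\alpha\nu)z+(\alpha+\sigma)^2=0.\]
This equation has discriminant $-16\sigma\alpha\beta\nu$, so it has a root $z\in k_n$. Its left hand side takes the nonzero values $(\alpha+\sigma)^2$ at $0$ and $(\beta+\sigma)^2$ at $1$. So $z\neq0,1$, and hence $y_0\neq0,1,z$. We obtain
\[\phi'=\nu Y^{\alpha-1}(Y-1)^{\beta-1}(Y-y_0)^2(Y-z)^{-2\omega}.\]
Up to a constant factor and an additive constant, $\phi(Y+z)$ is therefore the function attached to a point of $V_m(k_n)$. For this point $t_1=t_2$, and the multiple points above this value have multiplicities $\alpha$ and $\beta$.

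By hypothesis every ideal class contains infinitely many primes which split completely in $kk_n$. We approximate the point just found at $h^2$ new large such primes in each class. At these primes $c$ is a square, so every noncritical $t$ is admissible for that point. Use Lemma \ref{eisenstein} with $t^*=t_1$ and with a noncritical $t^*$. Then \eqref{lambda} gives a difference $\Delta_2$ independent of $\p$, and $B\supseteq\cl(k)^{\Delta_2}$. The numbers $|G|/3$ and $\iota(\nu)/2$ are divisible by the $2$-part of $|G|$, and $e=\lcm(\alpha,\beta)$ has $2$-part $\alpha$. Hence $v_2(\Delta_2)=v_2(|G|/(2\alpha))$.

\emph{Conclusion.} Let $f$ be the greatest common divisor of $\iota(3)$, $\iota(\nu)$, $\Delta_2$ and the $2\Delta_q$. Its prime factors are at most $n$. Let $l\leq n$ be odd and let $q$ be its largest power not exceeding $n$. According as $q=3$, $q=\nu$ or $3<q<\nu$, the number $\iota(3)$, $\iota(\nu)$ or $2\Delta_q$ has $l$-adic valuation $v_l(|G|/q)$. So $f$ divides $|G|/(2\exp G)$, and we conclude by Propositions \ref{coset} and \ref{upper}.
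\end{proof}

\textbf{Remark.} The hypothesis holds if $k\supseteq k_n$, if $h$ is odd, or if $[k:\Q]$ is odd. For $n=4$ it is not necessary, by \cite{GS}. We have not been able to remove it in general.

\section{Abelian extensions}
In this section $k$ is arbitrary. Let $2^a$ be the largest power of $2$ dividing the absolute ramification indices $e(\p/2)$ of all the primes of $k$ above $2$. Put $\eta_j=\zeta_{2^j}+\zeta_{2^j}^{-1}$, and define
\[F_s=\begin{cases}k(\zeta_{2^s})&\text{if }\sqrt{-1}\in k,\\ k(\eta_{\min(s-1,\,a+1)})&\text{if }\sqrt{-1}\notin k.\end{cases}\]
Our aim is to show that $\rt(k,C(2^s))=W(k,F_s)$. Recall that an ideal $\ia$ prime to $2$ has trivial Artin symbol in $k(\eta_j)/k$ exactly when $\norm\ia\equiv\pm1\pmod{2^j}$. In the two lemmas below, $n=2^s\geq4$.

\begin{lemma}\label{norms}
Let $K/k$ be a tame cyclic extension of degree $n$, with quadratic subextension $k(\sqrt\alpha)$. Then $\st(K/k)$ contains a fractional ideal $\ia$ prime to $2$ such that $(\norm\ia)^2=\norm\disc(K/k)/u$, where:
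\begin{enumerate}
\item[(a)] $\norm\disc(K/k)\equiv1\pmod n$, and this holds modulo $2n$ if $\sqrt{-1}\in k$;
\item[(b)] $u\equiv1\pmod{2^{a+2}}$;
\item[(c)] $u\not\equiv1\pmod{2^{a+3}}$, if exactly one prime $\p$ above $2$ is inert in $k(\sqrt\alpha)$ and $e(\p/2)/2^a$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
For a ramified prime write $\norm\p=1+e_\p x_\p$. Then $\norm\p^{n/e_\p}\equiv1\pmod n$, which gives the first part of (a). If $\sqrt{-1}\in k$, then $\norm\p\equiv1\pmod4$, so $\norm\p^{n/e_\p}\equiv1+nx_\p\pmod{2n}$. An id\`ele class character defining $K$ takes the value $\prod(-1)^{x_\p}$ at $-1$. So $\sum x_\p$ is even, and (a) follows.

Let $\p\mid2$ and let $k_\p^0$ be the maximal unramified subextension of $k_\p/\Q_2$. The prime $\p$ is unramified in $K$. So $\alpha\in u_\p k_\p^{*2}$, where $u_\p=1$ if $\p$ splits in $k(\sqrt\alpha)$, and otherwise $u_\p=1+4y$ for an integer $y\in k_\p^0$ of odd trace. In the second case $\norm_{k_\p/\Q_2}(u_\p)$ is the $e(\p/2)$-th power of a number $\equiv5\pmod8$.

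Multiplying $\alpha$ by a square, we can make it as close as we wish to all the $u_\p$. Then $u=\norm_{k/\Q}(\alpha)$ satisfies (b) and (c). By Theorem \ref{artin} we can define $\ia$ by $\ia^2=\disc(K/k)/\alpha$. Taking norms gives $|u|\equiv1\pmod4$, so $u>0$.
\end{proof}

\begin{lemma}\label{characters}
Let $\chi$ be a character of $\cl(k)$ which is trivial on $\rt(k,C(n))$. Then the class field of $\chi$ is contained in $k(\zeta_n)$. If $\sqrt{-1}\notin k$, it is contained in $k(\eta_{s-1})$.
\end{lemma}

\begin{proof}
We identify id\`ele class characters of finite order with Galois characters. The obstruction to writing $\chi=\theta^2$ lies in $H^2(k,\Z/2\Z)\subseteq\mathrm{Br}(k)$. It vanishes locally, since $\chi$ is unramified at all places, so $\theta$ exists. Let $S$ be a finite set of places containing those above $2\infty$ and those where $\theta$ ramifies, such that the ring $\oo_S$ of $S$-integers is principal.

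Consider characters $\xi_\p:\oo_\p^*\to\mu_n$, for $\p\notin S$, of orders $e_\p$. Suppose that almost all are trivial, that some $e_\p$ equals $n$, and that $\prod\xi_\p$ is trivial on $\oo_S^*$. By class field theory they define a tame $C(n)$-extension $K/k$, split at $S$, with ramification indices $e_\p$.

Write $\disc(K/k)=\alpha\ia^2$, where $k(\sqrt\alpha)$ is the quadratic subextension. At a place of $S$ the element $\alpha$ is a square. So $\theta_\p(\alpha)=\chi(\p)^{-v_\p(\ia)}$ for finite $\p\in S$, and the infinite places contribute $1$. For $\p\notin S$ we have $\theta_\p(\alpha)=\theta(\p)^{n-n/e_\p}\chi(\p)^{-v_\p(\ia)}$. The product formula gives
\begin{equation}\label{theta}
\prod_{\p\notin S}\theta(\p)^{n-n/e_\p}=\chi(\st(K/k))=1.
\end{equation}

To a single pair $(\p,\xi_\p)$ attach the element $(\xi_\p|_{\oo_S^*},\theta(\p)^{n-n/e_\p})$ of the finite group $\mathrm{Hom}(\oo_S^*,\mu_n)\times\mathrm{im}\,\theta$. Let $\mathcal Y$ be generated by the elements which arise for infinitely many $\p$. Every element of $\mathcal Y$ is a product of elements attached to pairs with distinct primes. We may assume that some pair has $e_\p=n$, by inserting $|\mathcal Y|$ such pairs with the same attached element.

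By \eqref{theta}, $\mathcal Y$ is thus the graph of a character of a subgroup of $\mathrm{Hom}(\oo_S^*,\mu_n)$. By duality this character is evaluation at some $w\in\oo_S^*$. Therefore
\[\xi_\p(w)=\theta(\p)^{n-n/e_\p}\]
for almost all $\p$ and all $\xi_\p$. Taking $e_\p=2$ shows that $\theta^{n/2}$ is the character of $k(\sqrt w)/k$, so $\theta^n=1$. If $\p$ splits completely in $k(\zeta_n)$, compare a character $\xi_\p$ of order $n$ with its inverse. This gives $\theta(\p)=\pm1$ and $w^{(\norm\p-1)/n}\equiv\theta(\p)\pmod\p$.

For $\rho\in\gal(\overline k/k)$ put $c(\rho)=\rho(w^{1/n})/w^{1/n}$. By Chebotarev's theorem, $c(\rho)^{n/2}=\theta(\rho)^{n/2}$ for all $\rho$, and $c(\rho)=\theta(\rho)=\pm1$ if $\rho$ fixes $\zeta_n$. In particular $\chi$ factors through $\Gamma=\gal(k(\zeta_n)/k)\subseteq(\Z/n\Z)^*$.

Assume now that $\sqrt{-1}\notin k$. Let $\rho(\zeta_n)=\zeta_n^q$ with $q>0$ and $q\equiv3\pmod4$, and let $m$ be the order of $q$ modulo $n$, which is even. Then
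\[\chi(\rho^{m/2})=\theta(\rho)^m=c(\rho^m)=c(\rho)^{(q^m-1)/(q-1)}.\]
If $n=4$, the last exponent is $q+1\equiv0\pmod4$. If $n\geq8$, it is a multiple of $n/2$; moreover $2m\mid n/2$ and $\theta(\rho)^m=\pm1$, so $c(\rho)^{n/2}=\theta(\rho)^{n/2}=1$. In both cases $\chi(\rho^{m/2})=1$.

These elements $\rho^{m/2}$ generate the $2$-torsion of $\Gamma$. Indeed, if $\Gamma$ is cyclic we take for $q$ a generator, and otherwise we take $q=n-1$ and $q=n/2-1$. The $2$-torsion consists of the elements $\equiv\pm1\pmod{n/2}$, and its fixed field is $k(\eta_{s-1})$.
\end{proof}

\begin{teo}\label{cyclic}
For every number field $k$ and every $s\geq1$,
\[\rt(k,C(2^s))=W(k,F_s).\]
\end{teo}

\begin{proof}
For $s=1$ both sides are $\cl(k)$, by Proposition \ref{criterion} applied to $Y^2=T$. Let $n=2^s\geq4$.
\begin{enumerate}
\item[$\subseteq$] Take $\ia$ as in Lemma \ref{norms}. Then $\norm\ia\equiv\pm1$ modulo $2^{\min(s-1,a+1)}$, which settles the case $\sqrt{-1}\notin k$. If $\sqrt{-1}\in k$, then $\norm\ia\equiv1\pmod4$, and the lemma gives $\norm\ia\equiv1$ modulo $2^{\min(s,a+1)}$. The maximal unramified subextension of $k(\zeta_n)/k$ is $k(\zeta_{2^j})$ for some $2\leq j\leq s$. Then $2^{j-1}$ divides every $e(\p/2)$, so $j\leq a+1$. Hence $\ia$ has trivial Artin symbol in this field.

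\item[$\supseteq$] By \cite{McC}, $\rt(k,C(n))$ is a group. So it suffices to show that the class field of a character $\chi$ as in Lemma \ref{characters} lies in $F_s$. That lemma does this if $\sqrt{-1}\in k$. Otherwise the class field is $k(\eta_j)$ for some $j\leq s-1$. Since it is unramified over $k$, we have $j\leq a+2$. It remains to exclude the case in which $j=a+2$ and $k(\eta_{a+2})\neq k(\eta_{a+1})$.

In this case $s\geq a+3$, and the largest $t$ with $\eta_t\in k$ satisfies $2\leq t\leq a+1$. Choose $\p_0\mid2$ with $e(\p_0/2)/2^a$ odd. Prescribe an unramified character of order $n$ at $\p_0$, and trivial characters at the other primes above $2$. By the Grunwald--Wang theorem (Theorem 5 in Chapter X of \cite{AT}), these are components of a global character of order $n$, provided that they are trivial on $(2+\eta_t)^{n/2}$. This holds because $v_{\p_0}(2+\eta_t)=e(\p_0/2)/2^{t-2}$ is even.

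We obtain a tame $C(n)$-extension to which Lemma \ref{norms}(c) applies. So $(\norm\ia)^2\not\equiv1\pmod{2^{a+3}}$, and $\ia$ has nontrivial Artin symbol in $k(\eta_{a+2})$. Thus $\chi(\ia)\neq1$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\textbf{Example.} For $k=\Q(\sqrt{10})$ we have $h=2$, $H=k(\sqrt2)$ and $a=1$. So $\rt(k,C(2^s))=\cl(k)$ for all $s$, although $W(k,2^s)$ is trivial for $s\geq3$. For $k=\Q(\sqrt[4]{10})$ we have $a=2$, and $\rt(k,C(2^s))$ has index $2$ in $\cl(k)$ for all $s\geq4$.

\medskip

We end with the general abelian case. We write $m(l)$ for the largest power of $l$ dividing $m$.

\begin{coroll}
Let $k$ be any number field and let $G=C(n_1)\times\dots\times C(n_r)$, with $n_{i+1}\mid n_i$, have even order $n$. Put $n_1(2)=2^s$. Then
\[\rt(k,G)=W(k,F_s)^{\frac n{n_1(2)}}\cdot W(k,n_2(2))^{\frac n{2n_2(2)}}\cdot\prod_{\substack{l\mid n\\ l\neq2}}W(k,n_1(l))^{\frac{l-1}2\frac n{n_1(l)}},\]
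where the middle factor is omitted if the $2$-Sylow subgroup of $G$ is cyclic.
\end{coroll}

\begin{proof}
Theorems 3.11 and 3.13 of \cite{Cobbe} give this formula with $\rt(k,C(2^s))$ in place of $W(k,F_s)$.\footnote{We follow the numbering of the arXiv version. There the middle factor in Theorem 3.11 is printed with $W(k,n_1(2))$; its proof, through Lemmas 3.5 and 3.10, gives $W(k,n_2(2))$.} Now apply Theorem \ref{cyclic}.
\end{proof}

\end{document}
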